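\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\db}{\overline{\partial}}

\begin{document}
\title{Semi-stable Higgs sheaves and prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which endomorphisms occur, up to gauge, as the mean curvature of an admissible metric on a reflexive Higgs sheaf over a compact K\"ahler manifold. Li, Zhang and Zhang showed that on a semi-stable sheaf the error in the Hermitian-Einstein equation can be made small. We show that it can be prescribed exactly: every trace-free Hermitian endomorphism other than zero occurs. In particular, the metric can be taken to be Hermitian-Einstein outside any given ball. The results also hold for Higgs bundles over compact Gauduchon manifolds.
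\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. By the work of Donaldson \cite{Do} and Uhlenbeck--Yau \cite{UY}, a holomorphic bundle over $M$ carries a Hermitian-Einstein metric exactly when it is poly-stable. Higgs fields were added by Hitchin \cite{Hi} and Simpson \cite{Si}, and singularities by Bando--Siu \cite{BS} and Biswas--Schumacher \cite{BiS}. For semi-stable bundles the equation can be solved up to an arbitrarily small error \cite{Ko,Ja,LZ}. We ask which errors actually occur.

Let $(\E,\phi)$ be a reflexive Higgs sheaf of rank $r$. Fix an analytic set $\Sigma$ of codimension at least two outside which $\E$ is locally free, for instance the singular set of $\E$, and put $Y=M\setminus\Sigma$. Unless stated otherwise, metrics and endomorphisms are smooth and defined over $Y$, also for direct summands of $\E$. Integrals of functions are taken over $Y$ against $\omega^n/n!$. A Hermitian metric $H$ is {\it admissible} if its Chern curvature $F_H$ is in $L^2$ and $|\Lambda_\omega F_H|_H$ is bounded. Its {\it mean curvature} is
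\begin{equation}
K(H)=\sqrt{-1}\Lambda_\omega\big(F_H+[\phi,\phi^{*H}]\big).
\end{equation}
We write $\deg\F=\int_M c_1(\F)\wedge\omega^{n-1}/(n-1)!$ and $\lambda=2\pi\deg\E/(r\Vol(M,\omega))$. The Hermitian-Einstein equation is $K(H)=\lambda\Id$. A Higgs subsheaf is a $\phi$-invariant coherent subsheaf, and $(\E,\phi)$ is semi-stable if none has larger slope than $\E$.

The main theorem of J. Li, C. Zhang and X. Zhang \cite{LZZ} says that $(\E,\phi)$ is semi-stable if and only if $\sup_Y|K(H)-\lambda\Id|_H$ can be made arbitrarily small with $H$ admissible. They deduce the Bogomolov inequality from their construction. Our first result replaces this approximate solvability by exact solvability, with an arbitrary right-hand side.

We call an endomorphism of $\E|_Y$ {\it Hermitian} if its eigenvalues are bounded and it is self-adjoint for some metric. Two endomorphisms are {\it conjugate} if they are conjugate by a smooth automorphism of $\E|_Y$.

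\begin{theorem}\label{thm1}
For a reflexive Higgs sheaf $(\E,\phi)$ of rank $r\geq2$ the following are equivalent.

(1) $(\E,\phi)$ is semi-stable.

(2) For every trace-free Hermitian endomorphism $B\not\equiv0$ there is an admissible metric $H$ such that $K(H)-\lambda\Id$ is conjugate to $B$.

(3) For every nonempty open set $U\subset Y$ and every $\delta>0$ there is an admissible metric $H$ with
\[
K(H)=\lambda\Id\ \text{ on } Y\setminus U,\qquad |K(H)-\lambda\Id|_H<\delta\ \text{ on } U.
\]
\end{theorem}

Thus, on a semi-stable sheaf which is not poly-stable, zero is the only trace-free error that does not occur.

Theorem \ref{thm1} is part of a description of all mean curvatures on an arbitrary reflexive Higgs sheaf. For a tuple $\beta=(\beta_1\geq\dots\geq\beta_r)$ of bounded measurable functions, set
\[
P_\beta(k)=\int(\beta_1+\dots+\beta_k),\qquad 0\leq k\leq r.
\]
We say that $(\E,\phi)$ is {\it $\beta$-stable} (respectively {\it $\beta$-semi-stable}) if $P_\beta(r)=2\pi\deg\E$ and
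\begin{equation}\label{stab}
2\pi\deg\F<(\leq)\ P_\beta(\rank\F)
\end{equation}
for all Higgs subsheaves with $0<\rank\F<r$. If $\beta=\beta(A)$ lists the eigenvalues of a Hermitian endomorphism $A$, we write $P_A$, $A$-stable and $A$-semi-stable. Finally, $(\E,\phi)$ is {\it $A$-poly-stable} if $(\E,\phi)=\bigoplus(\E_j,\phi_j)$ and $A$ is conjugate to $\bigoplus A_j$, where each $A_j$ is Hermitian and $(\E_j,\phi_j)$ is $A_j$-stable.

\begin{theorem}\label{thm2}
Let $(\E,\phi)$ be a reflexive Higgs sheaf and $A$ a Hermitian endomorphism.

(1) There is an admissible metric $H$ with $K(H)$ conjugate to $A$ if and only if $(\E,\phi)$ is $A$-poly-stable.

(2) $(\E,\phi)$ is $A$-semi-stable if and only if for every $\delta>0$ there are an admissible metric $H$ and an $H$-self-adjoint conjugate $A'$ of $A$ with $\sup_Y|K(H)-A'|_H<\delta$.
\end{theorem}

For $A=\lambda\Id$, part (1) is the Donaldson-Uhlenbeck-Yau theorem for reflexive Higgs sheaves and part (2) is the equivalence proved in \cite{LZZ}.

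Another special case concerns unstable sheaves. The Harder-Narasimhan type of $(\E,\phi)$ is the decreasing $r$-tuple formed by the slopes of its Harder-Narasimhan quotients, repeated according to rank and multiplied by $2\pi/\Vol(M,\omega)$. On bundles, the eigenvalues of the mean curvature are known to approach this type in $L^p$, $p<\infty$, for suitable metrics (see \cite{DW,Sib,CLZZ}, and \cite{JZ} for the flow on reflexive Higgs sheaves). For $p=\infty$ the answer is topological.

\begin{corollary}\label{cor}
There are admissible metrics $H_j$ such that the eigenvalues of $K(H_j)$ converge uniformly to the Harder-Narasimhan type if and only if $\E|_Y$ is a direct sum of $C^\infty$ subbundles whose ranks are those of the Harder-Narasimhan quotients.
\end{corollary}

For example, let $0\to\mathcal O(1)\to E\to\mathcal I_Z(-1)\to0$ be a locally free extension on $\mathbb P^2$, with $Z$ a nonempty finite set and $\phi=0$. Then $c_1(E)=0$ and $c_2(E)=|Z|-1$. So $E$ splits smoothly, and such metrics exist, exactly when $|Z|=1$. The topological restriction disappears if second derivatives of the metric may be discontinuous.

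\begin{theorem}\label{thm3}
Let $\beta_1\geq\dots\geq\beta_r$ be bounded measurable functions such that $(\E,\phi)$ is $\beta$-stable. Then there is an admissible metric $H$, of class $W^{2,p}_{loc}(Y)$ for all $p<\infty$, such that $K(H)$ has eigenvalues $\beta_1,\dots,\beta_r$ almost everywhere.
\end{theorem}

All these statements also hold when $\Sigma=\emptyset$ and $\omega$ is only a Gauduchon metric, that is, $\partial\db\omega^{n-1}=0$. We treat both cases together.

Since \cite{LZZ}, approximate solutions have been obtained on Gauduchon manifolds by Nie and Zhang \cite{NZ}. The Bogomolov inequality and the Hermitian-Einstein theory have been carried to singular spaces and to nef and big classes, see for example \cite{ZZZ,Ji}. We do not consider singular base spaces, and we leave the Bogomolov inequality as it is. Two lines of work are closer to ours. C. Li, C. Zhang and X. Zhang \cite{CLZZ} characterized the bundles admitting a metric of positive mean curvature. The recent work on prescribed Hermitian-Yang-Mills tensors (see \cite{XYY,CSZ} and the references there) prescribes the Hermitian form $H(K(H)\cdot,\cdot)$, under positivity assumptions. That form does not determine the eigenvalues of $K(H)$, because $H$ is unknown. The necessity of the weak inequalities (\ref{stab}) goes back to Atiyah and Bott \cite{AB}. Prescribing curvature up to symmetries is in the spirit of Kazdan and Warner \cite{KW}.

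Here is the plan of the proof. We choose isometries $g(H)$ from the unknown metric to a fixed one, and solve $K(H)=g(H)^{-1}Ag(H)$. On small balls filling most of $M$, we obtain $g(H)$ by the Gram-Schmidt process along a flag. There the equation is close to a vortex equation for a section of the flag bundle, as studied by Mundet i Riera \cite{Mu}. The main point is to let the flag vary {\it anti-holomorphically}. We use the osculating flags of a rational normal curve, familiar from Schubert calculus \cite{EH}. The resulting flag is in general position almost everywhere with respect to every coherent subsheaf. The blow-up argument of Uhlenbeck--Yau and Simpson then meets no obstruction other than (\ref{stab}). Since the global equation need not be monotone, we use degree theory instead of a heat flow.

Section 2 contains the analytic preliminaries. In Section 3 we solve a perturbed equation and analyze its blow-up. The flags are constructed in Section 4, and the results above are proved in Section 5.

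\section{Analytic preliminaries}

Put $\Delta=\sqrt{-1}\Lambda_\omega\partial\db$, and $D''s=\db s+[\phi,s]$ for an endomorphism $s$. Norms of $(1,0)$-forms are normalized by $|\alpha|^2=\sqrt{-1}\Lambda_\omega(\alpha\wedge\bar\alpha)$. Endomorphisms carry the Hilbert-Schmidt norm, unless we write $|\cdot|_{op}$.

We use two results of Bando and Siu \cite{BS}, both trivial if $\Sigma=\emptyset$. First, a reflexive sheaf on a compact K\"ahler manifold has an admissible metric (see also \cite[Corollary 3.5]{LZZ}). Second, local holomorphic sections of a reflexive sheaf have locally bounded norm for any admissible metric, including near $\Sigma$ (\cite[Theorem 2]{BS}). Admissibility passes to duals, tensor products and exterior powers. Hence $|\phi|_H$ and $|K(H)|_H$ are bounded whenever $H$ is admissible. We fix an admissible metric $H_0$ and put $K_0=K(H_0)$. Unmarked norms and adjoints refer to $H_0$.

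Let $Z\subset M$ be analytic of codimension at least two. Its $\delta$-neighborhood $Z_\delta$ has volume $O(\delta^4)$. We choose smooth functions $0\leq\chi_\delta\leq1$ with
\begin{equation}\label{cut}
\chi_\delta=0\text{ on }Z_\delta,\qquad \chi_\delta=1\text{ outside }Z_{3\delta},\qquad |\nabla^i\chi_\delta|\leq C\delta^{-i}\quad(i=1,2).
\end{equation}

\begin{lemma}\label{int}
(1) If $f$ is smooth and square integrable on $M\setminus Z$ and $\Delta f$ is bounded below, then $\Delta f$ is integrable and $\int\Delta f=0$.

(2) If $f\geq0$ is smooth and bounded on $Y$ and $\Delta f\geq-a$ for a constant $a\geq0$, then $\sup f\leq C(\int f+a)$, where $C$ depends only on $(M,\omega)$.
\end{lemma}

{\bf Proof.} The formal adjoint of $\Delta$ kills constants, so
\[
\Big|\int\chi_\delta\Delta f\Big|\leq C\delta^{-2}\int_{Z_{3\delta}}|f|\leq C\|f\|_{L^2(Z_{3\delta})}\longrightarrow0 .
\]
Fatou's lemma gives integrability, and dominated convergence gives (1).

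If $\Sigma=\emptyset$, part (2) is the local maximum principle \cite[Theorem 9.20]{GT}. Otherwise $\omega$ is K\"ahler. Multiplying test functions by $\chi_\delta$, with $Z=\Sigma$, shows that $\Delta f\geq-a$ holds on $M$ as distributions. Then (2) follows because the Green function is bounded below. \hfill$\Box$

\medskip

We need the Chern-Weil formula for every admissible metric.

\begin{lemma}\label{CW}
Let $H$ be admissible, let $\F\subset\E$ be a saturated Higgs subsheaf of rank $k\geq1$, and let $\pi_\F$ be the $H$-orthogonal projection onto it. Then
\begin{equation}\label{cw}
2\pi\deg\F=\int\big(\tr(\pi_\F K(H))-|D''\pi_\F|_H^2\big).
\end{equation}
\end{lemma}

{\bf Proof.} The sheaf $\F$ is a subbundle outside an analytic set $Z\supset\Sigma$ of codimension at least two. Give the line bundle $\det\F$ a smooth metric on $M$, with mean curvature $\kappa$, so that $\int\kappa=2\pi\deg\F$. The inclusion defines a section $\sigma$ of $\mathcal G=(\wedge^k\E)^{**}\otimes(\det\F)^{-1}$ with no zeros outside $Z$. Put $f=\log|\sigma|_H^2$. Since $\F$ is $\phi$-invariant, the Gauss-Codazzi equation reads
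\[
\kappa-\Delta f=\tr(\pi_\F K(H))-|D''\pi_\F|^2_H\quad\text{on }M\setminus Z .
\]
In particular $\Delta f$ is bounded below.

The metrics on $\mathcal G$ and $\mathcal G^*$ are admissible, so $f$ is bounded above. Near any point of $M$, choose a section $\xi$ of $\mathcal G^*$ such that the holomorphic function $\xi(\sigma)$ is not identically zero. As $|\xi|_H$ is locally bounded, $f\geq\log|\xi(\sigma)|^2-C$ locally. Thus $f\in L^2$, and Lemma \ref{int}(1) applies. \hfill$\Box$

\medskip

For a self-adjoint $s$ and $\ell>0$, put $\Psi_\ell(s)=\int_0^\ell e^{t\ad s}dt$. This is a positive operator on endomorphism-valued forms. If $se_i=a_ie_i$ in an orthonormal basis and $\theta e_i=\sum_j\theta_i^je_j$, then
\begin{equation}\label{psi}
\langle\Psi_\ell(s)\theta,\theta\rangle=\sum_{i,j}|\theta_i^j|^2\int_0^\ell e^{t(a_j-a_i)}dt .
\end{equation}
For $H=H_0e^s$ we have the standard pointwise identity (cf. \cite{UY,Si,NZ})
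\begin{equation}\label{id}
\tr\big((K(H)-K_0)s\big)+\tfrac12\Delta|s|^2=\langle\Psi_1(s)D''s,D''s\rangle .
\end{equation}
To check it, put $T=e^{-s}\partial_{H_0}e^s$. Then $F_H-F_{H_0}=\db T$, $\tr(sT)=\frac12\partial|s|^2$ and $\phi^{*H}=e^{-s}\phi^*e^s$. One expands $\db\tr(sT)$ and evaluates in an eigenbasis of $s$. This computation is valid for any Hermitian form $\omega$ and any smooth endomorphism-valued $(1,0)$-form $\phi$.

\begin{lemma}\label{adm}
If $H=H_0e^s$ and $|s|+|K(H)|_H\leq N$ on $Y$, then $H$ is admissible. When $\Sigma\neq\emptyset$, the $L^2$ norm of $F_H$ is bounded in terms of $N$ and the fixed data.
\end{lemma}

{\bf Proof.} We may assume $\Sigma\neq\emptyset$. The metrics $H$ and $H_0$ are uniformly equivalent, so $|\phi|_H$ and $|\Lambda_\omega F_H|_H$ are bounded. By (\ref{id}), $|T|^2\leq C(\Delta|s|^2+C)$. Take $Z=\Sigma$ in (\ref{cut}). The function $\zeta=\chi_{\delta/3}(1-\chi_{3\delta})$ has compact support in $Y$ and equals $1$ where $d\chi_\delta\neq0$. Integration by parts gives
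\begin{equation}\label{T}
\int|d\chi_\delta|^2|T|^2\leq C\delta^{-2}\int(\zeta+|\Delta\zeta|)\leq C\delta^{-4}\Vol(Z_{9\delta})\leq C .
\end{equation}
For any Chern curvature $F$ we have $\tr(F\wedge F)\wedge\frac{\omega^{n-2}}{(n-2)!}=(|F|^2-|\Lambda_\omega F|^2)\frac{\omega^n}{n!}$. Moreover,
\[
\tr(F_H\wedge F_H)-\tr(F_{H_0}\wedge F_{H_0})=\db\tr\big(T\wedge(F_H+F_{H_0})\big).
\]
Multiplying by $\chi_\delta^2\omega^{n-2}$ and using Stokes' theorem, we get
\[
\int\chi_\delta^2|F_H|_H^2\leq C+C\int\chi_\delta|d\chi_\delta||T|\big(|F_H|_H+|F_{H_0}|\big).
\]
By (\ref{T}) and the Cauchy-Schwarz inequality, the left side is bounded independently of $\delta$. \hfill$\Box$

\medskip

For K\"ahler metrics the next estimate is essentially \cite[Proposition 1]{BS}. We need it for Hermitian metrics, so we include a proof.

\begin{lemma}\label{loc}
Fix a smooth Hermitian form $\omega$ on a ball in $\mathbb C^n$. The metrics $H$ on the trivial holomorphic bundle with $N^{-1}\leq H\leq N$ and $|\Lambda_\omega F_H|\leq N$ form a bounded set in $W^{2,p}$ of each smaller ball, for every $p<\infty$.
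\end{lemma}

{\bf Proof.} We have $|\Delta H|\leq C(1+|dH|^2)$, so an interior bound for $|dH|$ suffices. Suppose that $\max_{B}\,\mathrm{dist}(x,\partial B)|dH_j(x)|\to\infty$ on a relatively compact ball $B$. Dilate by $|dH_j(x_j)|$ about a maximum point $x_j$. The new metrics have gradient at most $2$ on balls exhausting $\mathbb C^n$. By the $L^p$ estimates, a subsequence converges in $C^1_{loc}$ to a metric $H$ on $\mathbb C^n$. It satisfies $N^{-1}\leq H\leq N$, $|dH(0)|=1$, and $\Lambda F_H=0$ for a constant Hermitian form.

For constant vectors $\xi$ the function $H(\xi,\xi)$ is subharmonic, and the same holds for the dual metric. The means of a bounded subharmonic function over $B_R(0)$ tend to its supremum as $R\to\infty$. So the means of $H$ and $H^{-1}$ tend to matrices $Q\geq H$ and $Q'\geq H^{-1}$. Since $Q-H\geq0$, the means of $|Q-H|$ tend to zero, and hence $Q'=Q^{-1}$. Thus $Q\geq H\geq Q$, which contradicts $|dH(0)|=1$. \hfill$\Box$

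\section{A perturbed equation and its blow-up}

By a {\it field} we mean a smooth map $X$ which assigns an $H$-self-adjoint endomorphism $X(H)$ of $\E_x$ to each $x\in Y$ and each inner product $H$ on the fiber $\E_x$. We require that $\|X\|=\sup_{x,H}|X(H)|_H$ be finite. Following \cite{UY}, we consider the equation
\begin{equation}\label{pert}
K(H)+\epsilon s=X(H),\qquad H=H_0e^s .
\end{equation}

\begin{proposition}\label{exist}
For every field $X$ and every $\epsilon>0$, equation (\ref{pert}) has a smooth solution on $Y$ with $s$ bounded.
\end{proposition}

{\bf Proof.} By Hironaka's theorem, as in \cite{BS,LZZ}, $Y$ is an open subset of a compact complex manifold $\tilde M$ to which $\E|_Y$ extends as a holomorphic bundle. Fix $\chi\in C_c^\infty(Y)$ with $0\leq\chi\leq1$. Modify $\omega$, $H_0$ and $\phi$ outside a neighborhood of the support of $\chi$, so that they extend to $\tilde M$ as a Hermitian form, a smooth metric and a smooth $(1,0)$-form. With $K$ and $K_0$ computed from these data, consider on $\tilde M$ the equations
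\begin{equation}\label{hom}
K(H)+\epsilon s=\tau\chi X(H)+(1-\tau\chi)e^{-s/2}K_0e^{s/2},\qquad0\leq\tau\leq1 .
\end{equation}
All terms are $H$-self-adjoint. By (\ref{id}), a solution satisfies
\[
\tfrac12\Delta|s|^2\geq\epsilon|s|^2-\tau\chi\tr\big((X(H)-K_0)s\big)\geq\epsilon|s|^2-\tau C_0|s| .
\]
Here $C_0=\|X\|+\sup_Y|K_0|$ is computed from the original data. The maximum principle gives
\begin{equation}\label{C0}
|s|\leq\tau C_0/\epsilon .
\end{equation}
By Lemma \ref{loc}, the solutions are bounded in $C^{1,\alpha}(\tilde M)$, uniformly in $\tau$, for fixed $\alpha\in(0,1)$.

Multiply (\ref{hom}) on the left by $e^s$, which makes it $H_0$-self-adjoint. Then apply the inverse of the differential of $\exp$ at $s$. The equation becomes
\[
(\tfrac12\nabla^*\nabla+1)s=Q_\tau(x,s,\nabla s),
\]
with $Q_\tau$ smooth and $\nabla$ the Chern connection of $H_0$. So its solutions are the fixed points of a compact homotopy on the space of self-adjoint $C^{1,\alpha}$ sections. Fixed points are smooth by elliptic regularity.

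For $\tau=0$ the only fixed point is $s=0$, by (\ref{C0}). It is nondegenerate. Indeed, if $R(s)$ is the left side minus the right side of (\ref{hom}) at $\tau=0$, then
\[
\tr(R(s)s)+\tfrac12\Delta|s|^2\geq\epsilon|s|^2
\]
for every smooth $s$. Let $\sigma$ lie in the kernel of the linearization. Put $s=t\sigma$, divide by $t^2$ and let $t\to0$. We get $\frac12\Delta|\sigma|^2\geq\epsilon|\sigma|^2$, so $\sigma=0$. The Leray-Schauder degree is therefore $\pm1$, and (\ref{hom}) has a solution for $\tau=1$.

Now take a sequence of functions $\chi$ equal to $1$ on open sets exhausting $Y$. The bound (\ref{C0}) does not depend on $\chi$. By Lemma \ref{loc} and the Schauder estimates, a subsequence of the solutions converges in $C^\infty_{loc}(Y)$ to a bounded solution of (\ref{pert}). \hfill$\Box$

\medskip

The next proposition adapts Simpson's argument \cite[Section 5]{Si} to a right-hand side depending on the metric.

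\begin{proposition}\label{blow}
Let $H_j=H_0e^{s_j}$, with $s_j$ bounded, solve (\ref{pert}) for fields $X_j$ and numbers $\epsilon_j>0$. Suppose that $\|X_j\|$ is bounded, that $\int\tr X_j(H_j)=2\pi\deg\E$, and that $\ell_j=\sup|s_j|\to\infty$. Then a subsequence of $v_j=s_j/\ell_j$ converges almost everywhere to a self-adjoint $v$ with the following properties.

(1) $\tr v=0$, and the distinct eigenvalues $c_1<\dots<c_l$ of $v$ are constant, with $l\geq2$.

(2) For $\alpha<l$, the sum of the eigenspaces for $c_1,\dots,c_\alpha$ agrees almost everywhere with a saturated Higgs subsheaf $\F_\alpha\subset\E$.

(3) We have
\begin{equation}\label{deg}
2\pi\Big(c_l\deg\E-\sum_{\alpha<l}(c_{\alpha+1}-c_\alpha)\deg\F_\alpha\Big)\leq\int\limsup_{j\to\infty}\tr\big(X_j(H_j)v_j\big).
\end{equation}
\end{proposition}

{\bf Proof.} The trace of (\ref{pert}) is $\Delta\tr s_j=\epsilon_j\tr s_j+\tr(K_0-X_j(H_j))$. By Lemma \ref{int}(1), and Lemma \ref{CW} with $\F=\E$, this gives $\int\tr s_j=0$. By (\ref{id}),
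\[
\tfrac12\Delta|s_j|^2=\langle\Psi_1(s_j)D''s_j,D''s_j\rangle+\epsilon_j|s_j|^2+\tr\big((K_0-X_j(H_j))s_j\big)\geq-C\ell_j .
\]
The two parts of Lemma \ref{int} yield $1\leq C(\int|v_j|^2+\ell_j^{-1})$ and
\begin{equation}\label{vj}
\int\big(\tr(K_0v_j)+\langle\Psi_{\ell_j}(v_j)D''v_j,D''v_j\rangle\big)\leq\int\tr\big(X_j(H_j)v_j\big).
\end{equation}
Since $\Psi_\ell$ increases with $\ell$, for large $j$ we may replace $\Psi_{\ell_j}$ in (\ref{vj}) by $\Psi_\ell$, with any fixed $\ell$. Taking $\ell=1$ bounds $D''v_j$ in $L^2$. As $v_j$ is self-adjoint and $|v_j|\leq1$, a subsequence converges almost everywhere and weakly in $W^{1,2}$. The limit $v$ is nonzero and $\int\tr v=0$.

The operators $\Psi_\ell(v_j)^{1/2}$ converge boundedly almost everywhere. Hence $\Psi_\ell(v_j)^{1/2}D''v_j$ converges weakly to $\Psi_\ell(v)^{1/2}D''v$. Let $m$ be the right side of (\ref{deg}). Lower semicontinuity and Fatou's lemma give
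\[
\int\big(\tr(K_0v)+\langle\Psi_\ell(v)D''v,D''v\rangle\big)\leq m\qquad\text{for all }\ell .
\]
Let $\ell\to\infty$ and use (\ref{psi}), where $a_i$ are now the eigenvalues of $v$. We find that $(D''v)_i^k=0$ almost everywhere whenever $a_i\leq a_k$, and that
\begin{equation}\label{vinf}
\int\Big(\tr(K_0v)+\sum_{a_i>a_k}\frac{|(D''v)_i^k|^2}{a_i-a_k}\Big)\leq m .
\end{equation}
In particular $\db\tr(v^q)=0$ for all $q\geq1$. These functions are real and $Y$ is connected, so the eigenvalues are constant. This proves (1).

The projection $\pi_\alpha$ onto the eigenspaces for $c_1,\dots,c_\alpha$ is a polynomial in $v$, so it lies in $W^{1,2}$. The entry $(D''\pi_\alpha)_i^k$ equals $-(D''v)_i^k/(a_i-a_k)$ if $a_k\leq c_\alpha<a_i$, and is zero otherwise. Thus $(\Id-\pi_\alpha)D''\pi_\alpha=0$. The regularity theorem of Uhlenbeck and Yau \cite{UY} says that an orthogonal projection of class $W^{1,2}$ with $(\Id-\pi_\alpha)\db\pi_\alpha=0$ comes from a saturated coherent subsheaf, here of $\E|_Y$. This subsheaf extends across $\Sigma$, by Levi's extension theorem applied to the ratios of its Pl\"ucker coordinates. The saturated extension $\F_\alpha$ is $\phi$-invariant, because $(\Id-\pi_\alpha)\phi\pi_\alpha=0$. This proves (2).

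Finally, $v=c_l\Id-\sum_\alpha(c_{\alpha+1}-c_\alpha)\pi_\alpha$, and the sum in (\ref{vinf}) equals $\sum_\alpha(c_{\alpha+1}-c_\alpha)|D''\pi_\alpha|^2$. So (\ref{deg}) follows from (\ref{vinf}) and Lemma \ref{CW}. \hfill$\Box$

\medskip

We rewrite (\ref{deg}) in terms of $P_\beta$. List the eigenvalues of $v$ as $a_1\leq\dots\leq a_r$, and put $r_\alpha=\rank\F_\alpha$. For $\beta=(\beta_1\geq\dots\geq\beta_r)$ set
\[
\Theta(\beta)=\sum_ia_i\beta_i=c_l\sum_i\beta_i-\sum_{\alpha<l}(c_{\alpha+1}-c_\alpha)(\beta_1+\dots+\beta_{r_\alpha}).
\]
If the $\beta_i$ are bounded functions with $P_\beta(r)=2\pi\deg\E$, subtracting $\int\Theta(\beta)$ from both sides of (\ref{deg}) gives
\begin{equation}\label{key}
\sum_{\alpha<l}(c_{\alpha+1}-c_\alpha)\big(P_\beta(r_\alpha)-2\pi\deg\F_\alpha\big)\leq\int\Big(\limsup_{j\to\infty}\tr\big(X_j(H_j)v_j\big)-\Theta(\beta)\Big).
\end{equation}
We now construct fields for which the right side is at most a small error.

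\section{Flags in general position}

Let $U\subset Y$ be a small ball with holomorphic coordinates $z=(z_1,\dots,z_n)$. Use a holomorphic trivialization to identify the fibers of $\E|_U$ with the space of polynomials of degree less than $r$ in a variable $\zeta$. Put
\begin{equation}\label{flag}
f_i(z)=(\zeta-\bar z_1)^{r-i},\qquad W_k(z)=\mathrm{span}\{f_1(z),\dots,f_k(z)\}.
\end{equation}
Thus $W_k(z)$ consists of the polynomials vanishing to order at least $r-k$ at $\bar z_1$.

\begin{lemma}\label{wr}
Let $\F\subset\E$ be a saturated subsheaf of rank $q$, with $0<q<r$. For almost every $z\in U$ we have $\F_z\cap W_k(z)=0$ if $k\leq r-q$, and $\F_z+W_k(z)=\E_z$ if $k\geq r-q$.
\end{lemma}

{\bf Proof.} It suffices to treat $k=r-q$, on a connected open set where $\F$ is a subbundle with a holomorphic frame. The Wronskian of this frame with respect to $\zeta$ has the form $w(z,\zeta)=\sum_{i=0}^dw_i(z)\zeta^i$, with $w_i$ holomorphic. Linearly independent polynomials have nonzero Wronskian, so we may assume $w_d\not\equiv0$.

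Now $\F_z\cap W_{r-q}(z)\neq0$ exactly when $w(z,\bar z_1)=0$. The function $w(z,\bar z_1)$ is real analytic, and its $d$-th derivative in $\bar z_1$ is $d!\,w_d\not\equiv0$. Hence its zero set has measure zero. \hfill$\Box$

\medskip

For an inner product $H$ on a fiber over $U$, let $e_1(H),\dots,e_r(H)$ be the Gram-Schmidt orthonormalization of $f_1,\dots,f_r$. Let $p_k^H$ be the $H$-orthogonal projection onto $W_k$. For $\beta\in\mathbb R^r$ define $X_\beta(H)e_i(H)=\beta_{r+1-i}\,e_i(H)$. Equivalently,
\begin{equation}\label{Xb}
X_\beta(H)=\beta_1\Id-\sum_{k=1}^{r-1}(\beta_{r-k}-\beta_{r-k+1})\,p_k^H .
\end{equation}

\begin{lemma}\label{lim}
In the situation of Proposition \ref{blow}, at almost every point of $U$ we have
\[
\limsup_{j\to\infty}\tr\big(X_\beta(H_j)v_j\big)\leq\Theta(\beta)\qquad\text{for all }\beta_1\geq\dots\geq\beta_r .
\]
\end{lemma}

{\bf Proof.} We work at a point where $v_j\to v$, where Proposition \ref{blow}(1) and (2) hold, and where Lemma \ref{wr} holds for all the $\F_\alpha$. By (\ref{Xb}) and summation by parts, it suffices to show that
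\begin{equation}\label{pk}
\liminf_{j\to\infty}\tr(p_k^{H_j}v_j)\geq a_{r-k+1}+\dots+a_r,\qquad 0<k<r .
\end{equation}
Let $\xi$ be an $H_0$-unit vector spanning $\wedge^kW_k$, and let endomorphisms act on $\wedge^k\E_z$ as derivations. The function $\psi_j(t)=\log\langle e^{tv_j}\xi,\xi\rangle$ is convex and vanishes at $0$. It is the logarithm of a Gram determinant of $H_0e^{tv_j}$ on $W_k$, so $\psi_j'(\ell_j)=\tr(p_k^{H_j}v_j)$. Convexity gives $\psi_j'(\ell_j)\geq\psi_j(t)/t$ for $0<t\leq\ell_j$. Hence, for every $t>0$,
\begin{equation}\label{cv}
\liminf_{j\to\infty}\tr(p_k^{H_j}v_j)\geq t^{-1}\log\langle e^{tv}\xi,\xi\rangle .
\end{equation}

Put $\F_0=0$ and $\F_l=\E$, and choose $\alpha$ with $r_\alpha\leq r-k<r_{\alpha+1}$. By Lemma \ref{wr}, $W_k$ has a complement $V$ with $\F_{\alpha,z}\subset V\subset\F_{\alpha+1,z}$. Then $V^\perp$ is $v$-invariant and carries the $k$ largest eigenvalues of $v$. Also, $W_k$ projects isomorphically onto $V^\perp$, so $\xi$ has a nonzero component along $\wedge^kV^\perp$. Letting $t\to\infty$ in (\ref{cv}) gives (\ref{pk}). \hfill$\Box$

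\medskip

The flags (\ref{flag}) are only local, and the eigenvalues of $A$ may cross. The next lemma deals with both difficulties without changing the conjugacy class of $A$.

\begin{lemma}\label{glue}
Let $A$ be bounded and $H_0$-self-adjoint, and let $\eta>0$. There are isometries $g(H):(\E_x,H)\to(\E_x,H_0)$, smooth in $(x,H)$, and finitely many disjoint balls $U_\nu$ as above, with centers $x_\nu$ and compact subsets $U_\nu'$, such that:

(1) $\Vol(Y\setminus\bigcup U'_\nu)<\eta$;

(2) if $\beta^\nu=\beta(A)(x_\nu)$, then on $U_\nu'$ we have $|\beta_i(A)-\beta_i^\nu|\leq\eta$ for all $i$, and
\[
|g(H)^{-1}Ag(H)-X_{\beta^\nu}(H)|_{H,op}\leq\eta\qquad\text{for all }H .
\]
\end{lemma}

{\bf Proof.} Near any $x\in Y$, choose a smooth $H_0$-orthonormal frame $e_1',\dots,e_r'$ in which $A(x)$ is diagonal with increasing entries. On all small geodesic balls about $x$, the matrix of $A$ differs from this constant matrix by at most $\eta$ in operator norm. By Vitali's covering theorem, finitely many such balls $U_\nu$ are disjoint and cover $Y$ up to volume $\eta/2$. Take slightly smaller closed balls $U_\nu'$ satisfying (1). Choose smooth functions $t_\nu:U_\nu\to[0,1]$ with compact support and equal to $1$ on $U_\nu'$.

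Write $H=H_0h$. Over $U_\nu$, let $G(h)$ be the isometry sending $e_i(H)$ to $e_i'$. Then $G(\Id)$ is unitary, and $R(h)=G(\Id)^{-1}G(h)$ satisfies $R(h)^*R(h)=h$ and $R(\Id)=\Id$. Since $U_\nu$ is contractible and $U(r)$ is connected, there is a smooth path $u_t$ of unitary automorphisms over $U_\nu$ with $u_0=\Id$ and $u_1=G(\Id)$. Define
\[
g(H)=u_t\,R(h^t)\,h^{(1-t)/2},\qquad t=t_\nu(x),
\]
over $U_\nu$, and $g(H)=h^{1/2}$ outside the balls. This is smooth, and $g(H)^*g(H)=h$.

Over $U_\nu'$ we have $g(H)=G(h)$. There the matrix of $g(H)^{-1}Ag(H)$ in the frame $e_i(H)$ is the matrix of $A$ in the frame $e_i'$. Together with Weyl's inequality for eigenvalues, this gives (2). \hfill$\Box$

\section{Metrics with prescribed mean curvature}

Let $P_{HN}$ be the piecewise linear function on $[0,r]$ whose vertices are the points $(\rank\F,2\pi\deg\F)$, where $\F$ runs through the Harder-Narasimhan filtration of $(\E,\phi)$. For this filtration in the Gauduchon setting, see \cite{Br,NZ}. Every Higgs subsheaf $\F$ satisfies $2\pi\deg\F\leq P_{HN}(\rank\F)$. We denote the trace-free part of $A$ by $A^\perp$. Note that
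\begin{equation}\label{pos}
P_B(k)>0\quad\text{for }0<k<r,\text{ if }B\not\equiv0\text{ is trace-free and Hermitian.}
\end{equation}

\begin{proposition}\label{main}
Let $A$ be bounded and $H_0$-self-adjoint, and let $(\E,\phi)$ be $A$-stable. Then there are an admissible metric $H$ and a smooth isometry $g:(\E|_Y,H)\to(\E|_Y,H_0)$ with $K(H)=g^{-1}Ag$.
\end{proposition}

{\bf Proof.} Suppose first that $A^\perp\not\equiv0$. We claim that
\[
\gamma=\min_{0<k<r}\big(P_A(k)-P_{HN}(k)\big)>0 .
\]
If $(\E,\phi)$ is semi-stable, then $P_A-P_{HN}=P_{A^\perp}$ and (\ref{pos}) applies. Otherwise, extend $P_A$ piecewise linearly. Then $P_A-P_{HN}$ is concave along each edge of $P_{HN}$. By $A$-stability it is nonnegative at both ends of the edge and positive at every vertex other than $0$ and $r$. Each edge has such a vertex, and the claim follows.

Put $C_A=\sup|A|_{op}$ and choose $\eta>0$ with
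\begin{equation}\label{eta}
2r\eta\big(\Vol(M,\omega)+C_A\big)<\gamma .
\end{equation}
Take $g(H)$ from Lemma \ref{glue}. Then $X(H)=g(H)^{-1}Ag(H)$ is a field with $\tr X(H)=\tr A$. Let $H_j=H_0e^{s_j}$ be given by Proposition \ref{exist} with $\epsilon=1/j$.

Suppose that $\sup|s_j|$ is unbounded, and apply Proposition \ref{blow} to a subsequence. Put $\rho=c_l-c_1>0$. Since $\tr v=0$, we have $|v|_{op}\leq\rho$. Recall that $v_j$ is self-adjoint for both $H_0$ and $H_j$. By Lemmas \ref{glue} and \ref{lim}, almost everywhere on $U_\nu'$,
\[
\limsup_j\tr\big(X(H_j)v_j\big)\leq\Theta(\beta^\nu)+r\eta\rho\leq\Theta(\beta(A))+2r\eta\rho .
\]
The rest of $Y$ has volume less than $\eta$. There both $\limsup_j\tr(X(H_j)v_j)$ and $|\Theta(\beta(A))|$ are at most $rC_A\rho$. So (\ref{key}), with $\beta=\beta(A)$, gives
\[
\gamma\rho\leq2r\eta\rho\big(\Vol(M,\omega)+C_A\big),
\]
which contradicts (\ref{eta}).

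If $A^\perp\equiv0$, take $g(H)=h^{1/2}$ and $X(H)=A$, and define $s_j$ in the same way. If $\sup|s_j|$ were unbounded, then $\tr(Av_j)\to\Theta(\beta(A))$ almost everywhere along a subsequence. The right side of (\ref{key}) would vanish, while the left side is positive by $A$-stability.

In both cases the $s_j$ are therefore uniformly bounded. By Lemma \ref{loc} and the Schauder estimates, a subsequence converges in $C^\infty_{loc}(Y)$ to a bounded $s$. The metric $H=H_0e^s$ satisfies $K(H)=g(H)^{-1}Ag(H)$, and it is admissible by Lemma \ref{adm}. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm2}.} Any two metrics on a bundle are smoothly isometric. So every Hermitian endomorphism is conjugate to a bounded $H_0$-self-adjoint one.

(1) If $(\E,\phi)$ is $A$-poly-stable, apply Proposition \ref{main} to each summand and take the direct sum of the metrics.

For the converse, we show by induction on $r$ that $(\E,\phi)$ is $K(H)$-poly-stable for every admissible $H$. By Ky Fan's inequality, $\tr(\pi_\F K(H))$ is at most the sum of the $\rank\F$ largest eigenvalues of $K(H)$. So Lemma \ref{CW} gives $P_{K(H)}(r)=2\pi\deg\E$ and
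\begin{equation}\label{nec}
2\pi\deg\F\leq P_{K(H)}(\rank\F)-\int|D''\pi_\F|_H^2
\end{equation}
for all saturated Higgs subsheaves. Saturation does not lower the degree. Hence either $(\E,\phi)$ is $K(H)$-stable, or $D''\pi_\F=0$ for some $\F$ with $0<\rank\F<r$. In the second case, reflexivity extends $\pi_\F$ to a holomorphic idempotent of $\E$ which commutes with $\phi$ and is self-adjoint on $Y$. Then $(\E,\phi,H)$ splits orthogonally, $K(H)$ splits with it, and the induction hypothesis applies to both summands.

(2) If the approximating metrics exist, then $A$-semi-stability follows from (\ref{nec}) and the equality before it, by letting $\delta\to0$.

Conversely, let $(\E,\phi)$ be $A$-semi-stable, with $A$ self-adjoint for $H_0$. If $r=1$, it is $A$-stable and we are done. Let $r\geq2$. Put $B=A^\perp$ if $A^\perp\not\equiv0$. Otherwise let $B\not\equiv0$ be any bounded trace-free self-adjoint endomorphism. In both cases $P_{A+\tau B}=P_A+\tau P_B$ for $\tau>0$. By (\ref{pos}), $(\E,\phi)$ is $(A+\tau B)$-stable. Proposition \ref{main} gives $H$ and $g$ with $|K(H)-g^{-1}Ag|_H=\tau|B|$, and it remains to take $\tau$ small. \hfill$\Box$

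\medskip

{\bf Proof of Theorem \ref{thm1}.} Assume (1), and let $B$ be as in (2). By (\ref{pos}),
\[
P_{\lambda\Id+B}(k)=\frac{2\pi k}{r}\deg\E+P_B(k)>\frac{2\pi k}{r}\deg\E,\qquad0<k<r .
\]
So $(\E,\phi)$ is $(\lambda\Id+B)$-stable, and Theorem \ref{thm2}(1) gives (2). To obtain (3) from (2), take $B$ with compact support in $U$ and small eigenvalues. Finally, (3) implies (1) by Theorem \ref{thm2}(2) with $A=\lambda\Id$. \hfill$\Box$

\medskip

{\bf Proof of Corollary \ref{cor}.} If the eigenvalues of $K(H)$ are uniformly close to the Harder-Narasimhan type, they form separated clusters. The corresponding spectral subbundles give the splitting. Conversely, given the splitting, let $A$ act on each summand by the corresponding entry of the type. Then $P_A=P_{HN}$, so $(\E,\phi)$ is $A$-semi-stable and Theorem \ref{thm2}(2) applies. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm3}.} Cover $Y$, up to a null set, by countably many disjoint small balls, each with its flag (\ref{flag}). Choose uniformly bounded smooth $\mathbb R^r$-valued functions $b^j$, with compact support in the union of the balls, such that $b^j\to\beta$ almost everywhere and $\int\sum_ib_i^j=2\pi\deg\E$. Formula (\ref{Xb}) defines fields $X_j=X_{b^j}$, extended by zero. Let $H_j=H_0e^{s_j}$ be given by Proposition \ref{exist} with $X=X_j$ and $\epsilon=1/j$.

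Suppose that $\sup|s_j|$ is unbounded, and apply Proposition \ref{blow}. Since $|X_j(H_j)-X_\beta(H_j)|_{H_j}\to0$ almost everywhere, Lemma \ref{lim} shows that the right side of (\ref{key}) is nonpositive. This contradicts $\beta$-stability, so the $s_j$ are uniformly bounded.

By Lemma \ref{loc}, a subsequence of $H_j$ converges in $C^1_{loc}(Y)$ and weakly in $W^{2,p}_{loc}(Y)$ for all $p<\infty$. The limit $H$ is uniformly equivalent to $H_0$ and satisfies $K(H)=X_\beta(H)$ almost everywhere. Thus $K(H)$ has the required eigenvalues, and $|\Lambda_\omega F_H|_H$ is bounded. Finally $F_H\in L^2$. This is automatic if $\Sigma=\emptyset$, and otherwise follows from the uniform bound of Lemma \ref{adm} for the $H_j$. \hfill$\Box$

\end{document}
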